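\documentclass[pra,preprint,amsmath,amssymb]{revtex4}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\Eq#1{Eq.~(\ref{#1})}
\def\om{\omega}
\def\ket#1{| #1 \rangle}
\def\bra#1{\langle #1 |}
\def\Tr{\mathrm{Tr}\,}
\def\Span{\mathrm{span}}
\def\CA{{\cal A}}
\def\CC{{\cal C}}
\def\CD{{\cal D}}
\def\CK{{\cal K}}
\def\CM{{\cal M}}
\def\CP{{\cal P}}
\def\CS{{\cal S}}
\def\CW{{\cal W}}
\def\bC{\mathbb{C}}
\def\bF{\mathbb{F}}
\def\bZ{\mathbb{Z}}
\def\head#1{\medskip\centerline{{\bf #1}}\nopagebreak}

\begin{document}
\title{Entanglement Patterns in Mutually Unbiased Basis Sets\\
under Arbitrary Factorizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When a full complement of mutually unbiased bases (MUBs) consists of Pauli
eigenbases, each $p$-state particle is pure in $p+1$ bases and totally
entangled in all others. Lawrence, who proved these rules, asked whether
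every full complement admits some division into parts for which each part is
always either pure or totally entangled. We show that the answer is no.
First, we remove the Pauli assumption from the counting of bases: if, in any
full complement in any dimension, a subsystem of dimension $a$ is pure or
totally entangled in each state, then the product states fill exactly $a+1$
bases, each of which diagonalizes a nondegenerate observable of that subsystem.
This rests on an inequality, valid for all full complements, that limits the
variation of purity within a basis. Second, we consider the complements built
from Coulter--Matthews functions, which exist in dimension $3^N$ for every
$N\ge4$. However the Hilbert space is factorized, at most two of their $3^N+1$
bases diagonalize nondegenerate observables of a given subsystem, and two is
attained. Every factorization therefore leaves some state partially entangled.
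It also follows that no three of these bases can be transformed
simultaneously into Pauli eigenbases.
\end{abstract}
\maketitle

\section{Introduction}

Mutually unbiased bases (MUBs) describe measurements that share no
information. In dimension $d$ there can be at most $d+1$ of them. A set of
this size, called a full complement, suffices for state determination and
exists whenever $d$ is a prime power \cite{Ivanovic,WF}. Applications and the
existence problem are reviewed in Refs.~\cite{Durt,MW}.

In dimension $p^N$ the system may be regarded as $N$ qupits, and one can ask
how entanglement is distributed over a complement. Following work on qubits
\cite{LBZ,Romero}, Lawrence \cite{Lawrence} found general rules for
complements made of eigenbases of generalized Pauli operators. His Theorem~I,
which we call the {\it purity rule}, says that each qupit is either pure or
totally entangled in every state. He showed further that the alternative is
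the same throughout a basis, and that each qupit is pure in exactly $p+1$
bases. A global unitary transformation can spoil these rules, but only
superficially, since they return when the parts are redefined by the same
transformation. His paper closes by asking whether there is a complement for
which no choice of parts restores the purity rule.

Several results apply without the Pauli assumption. Wie\'sniak, Paterek and
Zeilinger \cite{WPZ} showed that the subsystem purities in a full complement
have a fixed sum. McNulty, Pammer and Weigert \cite{MPW} characterized
unbiasedness between arbitrary product bases, and bounded the number of such
bases when one factor is a qubit or a qutrit. Complements containing partially
entangled states have been constructed for a fixed factorization
\cite{CGGZ,Damski}, but this does not address the question. The isoentangled
two-qubit complement of Ref.~\cite{CGGZ}, for instance, is unitarily
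equivalent to the Pauli one, as are all complements with $d=4$ \cite{BWB}.

The closest earlier result is due to Kantor \cite{Kantor12}. He observed that
the complements which Roy and Scott \cite{RS} obtained from the planar
functions of Coulter and Matthews \cite{CM} are not unitarily equivalent to
Pauli complements. His surveys list no other such examples
\cite{Kantor12,Kantor26}. This inequivalence leaves Lawrence's question open.
It excludes a whole Pauli group adapted to all the bases, whereas the purity
rule concerns only the reduced states of single particles.

Our purpose is to determine what the purity rule implies by itself, and then
to show that it can fail for every choice of parts. We find that the rule, if
it holds for one subsystem, already forces Lawrence's count of bases for that
subsystem, in any dimension. We then prove that in a Coulter--Matthews
complement it holds for no subsystem at all. The obstruction appears in every
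set of three bases, which also strengthens Kantor's statement from the whole
complement to each of its triples.

Section II fixes the definitions. Section III proves three general theorems,
and Section IV applies them to the Coulter--Matthews complements. Section V
summarizes and lists what remains open. A lemma on polynomials is proved in the
Appendix.

\section{Background Concepts and Definitions}

Two orthonormal bases of $\bC^d$ are mutually unbiased if all overlaps between
them have squared modulus $1/d$. We write $\CP_\psi=\ket{\psi}\bra{\psi}$, and
denote by $\CD_b$ the algebra of operators that are diagonal in basis $b$ (see
Ref.~\cite{Weiner} for this point of view). With $\tau(X)=\Tr X/d$,
unbiasedness of bases $b$ and $c$ means that
\be
 \tau(XY)=\tau(X)\tau(Y), \qquad X\in\CD_b,\quad Y\in\CD_c .
\label{MU}
\ee
In the inner product $\langle X,Y\rangle=\tau(X^\dagger Y)$ it follows that
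\be
 \langle XY,X'Y'\rangle=\langle X,X'\rangle\langle Y,Y'\rangle,
 \qquad X,X'\in\CD_b,\quad Y,Y'\in\CD_c .
\label{tensor}
\ee
Multiplication therefore identifies $\CD_b\otimes\CD_c$, as an inner product
space, with the space of all operators. For a full complement one also has
\be
 \sum_\psi \bra{\psi}X\ket{\psi}\,\CP_\psi=X+(\Tr X)\,I ,
\label{complete}
\ee
where the sum runs over all $d(d+1)$ states. Indeed, this holds for $X=I$ and
for the traceless elements of each $\CD_b$, and these span all operators.

A {\it factorization} is any unitary identification of $\bC^d$ with
$\bC^a\otimes\bC^m$, where $a,m\ge2$. The first factor is the subsystem $A$,
and its operators $X\otimes I$ form an algebra $\CA$; we usually omit the
factor $I$. Let $\rho_\psi$ be the reduced state of $A$, and put
\be
 s_\psi=\Tr\rho_\psi^2, \qquad P_\psi=\frac{a s_\psi-1}{a-1}\in[0,1].
\label{purity}
\ee
The subsystem is pure if $P_\psi=1$, and totally entangled ($\rho_\psi=I/a$)
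if $P_\psi=0$. It {\it obeys the purity rule} if one of these holds for each
state of the complement. We do not assume that states of the same basis behave
alike. A basis is called a product basis if all of its states have $P_\psi=1$,
and totally entangled if all have $P_\psi=0$.

We say that a basis is {\it aligned} with $A$ if it diagonalizes a
nondegenerate observable of $A$ alone. Equivalently, its states have the form
$\ket{v_i}\otimes\ket{w_{ij}}$, where the $\ket{v_i}$ are an orthonormal basis
of $\bC^a$. In that case $\CA\cap\CD_b$ has dimension $a$. Examples are the
tensor product of two bases, and any Pauli eigenbasis in which $A$ is a pure
qupit.

Finally we describe the bases to be studied. Let $p$ be an odd prime,
$\om=e^{2\pi i/p}$ and $V=\bZ_p^N$, and let $B_\infty=\{\ket{x}:x\in V\}$ be
the standard basis. A phase function $\phi:V\to\bZ_p$ defines a basis
$B_\phi$, unbiased to $B_\infty$, with states
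\be
 \ket{\phi,t}=p^{-N/2}\sum_{x\in V}\om^{\phi(x)+t\cdot x}\ket{x},
 \qquad t\in V .
\label{bases}
\ee
Write $\Delta_hF(x)=F(x+h)-F(x)$. A function $F$ is {\it bent} if
$\sum_x\om^{\Delta_hF(x)}=0$ for all $h\ne0$. Two bases (\ref{bases}) are
unbiased when their phase functions differ by a bent function
\cite{Kantor26}. We shall use the unitary operators
\be
 Z_t\ket{x}=\om^{t\cdot x}\ket{x},\qquad J\ket{x}=\ket{-x},\qquad
 T_h\ket{x}=\om^{\Delta_h\phi(x)}\ket{x+h}.
\label{ops}
\ee
The $T_h$ are an orthonormal basis of the diagonal algebra of $B_\phi$, and
\be
 T_hT_{h'}=T_{h+h'},\qquad Z_tT_hZ_t^\dagger=\om^{t\cdot h}T_h .
\label{ZT}
\ee
If $\phi$ is even, $\phi(-x)=\phi(x)$, then also
\be
 JT_hJ=T_{-h}=T_h^\dagger .
\label{JT}
\ee

Now let $p=3$, and identify $V$ with the field $\bF$ of $3^N$ elements, whose
trace onto $\bZ_3$ is denoted by tr. Choose $k$ with
\be
 3\le k\le N-1,\qquad \gcd(k,2N)=1 .
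\label{krange}
\ee
This is possible for every $N\ge4$: take $k=N-1$ for even $N$, and $k=N-2$ for
odd $N$. Coulter and Matthews \cite{CM} proved that $f(x)=x^{(3^k+1)/2}$ is
planar, meaning that $\Delta_hf$ permutes $\bF$ for each $h\neq0$. Hence the
functions
\be
 F_\alpha(x)=\mathrm{tr}\big(\alpha\,x^{(3^k+1)/2}\big),\qquad \alpha\in\bF,
\label{CMf}
\ee
are bent for $\alpha\ne0$. The $3^N$ bases with these phase functions, together
with $B_\infty$, form a full complement \cite{RS}, which we call a
{\it Coulter--Matthews complement}. Since $k$ is odd, the exponent in
\Eq{CMf} is even, and so each $F_\alpha$ is even.

\section{General Results on Entanglement}

The three theorems of this section may be summarized as follows. (I) Purity can
vary within a basis of a full complement only if some Schmidt spectra are not
flat. (II) A subsystem obeys the purity rule exactly when $a+1$ bases are
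aligned with it. (III) If three bases with even phase functions are aligned
with a subsystem, then every $Z_t$ preserves that subsystem. The first two hold
in any dimension in which a full complement exists.

Let $\bar s_b$ and $\bar P_b$ be the averages of $s_\psi$ and $P_\psi$ over
basis $b$. The quantity $\Tr\rho^3-(\Tr\rho^2)^2$, known as the anti-flatness
\cite{Tirrito}, vanishes exactly when the nonzero eigenvalues of $\rho$ are
equal.

\medskip
\noindent{\bf Theorem I:} For any full complement and any factorization,
\be
 \sum_b\sum_{\psi\in b}(s_\psi-\bar s_b)^2\;\le\;
 d\sum_\psi\big[\Tr\rho_\psi^3-(\Tr\rho_\psi^2)^2\big].
\label{ineq}
\ee
In particular, if every state has a flat Schmidt spectrum, then the Schmidt
rank is constant on each basis.

\noindent{\bf Proof:} Let $e_{ij}$ be matrix units of $A$, so that
$\rho_\psi=\sum_{ij}\bra{\psi}e_{ji}\ket{\psi}\,e_{ij}$. By \Eq{complete},
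\be
 \sum_\psi\rho_\psi\CP_\psi=\sum_{ij}e_{ij}\,(e_{ji}+m\delta_{ij}I)=(a+m)I .
\label{opsum}
\ee
The trace of this identity is the sum rule of Ref.~\cite{WPZ},
\be
 \sum_b\bar s_b=a+m, \qquad\hbox{or equivalently}\qquad \sum_b\bar P_b=a+1 .
\label{sumrule}
\ee
To use the rest of \Eq{opsum}, write
$\rho_\psi\ket{\psi}=s_\psi\ket{\psi}+\ket{\epsilon_\psi}$. The vector
$\epsilon_\psi$ is orthogonal to $\psi$, and
$\|\epsilon_\psi\|^2=\Tr\rho_\psi^3-s_\psi^2$. Subtracting
$\sum_b\bar s_bI=(a+m)I$ from \Eq{opsum} gives
\be
 X\equiv\sum_b\sum_{\psi\in b}(s_\psi-\bar s_b)\CP_\psi
 =-\sum_\psi\ket{\epsilon_\psi}\bra{\psi}.
\label{Xdef}
\ee
The operator $X$ is Hermitian. The contribution of each basis to it is
traceless, so unbiasedness gives $\bra{\psi}X\ket{\psi}=s_\psi-\bar s_b$ for
$\psi\in b$. The left side of \Eq{ineq} is therefore $\sigma=\Tr X^2$. Let
$\eta_\psi$ be the component of $X\ket{\psi}$ orthogonal to $\psi$. Then
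\[
 \sum_\psi\|\eta_\psi\|^2=
 \sum_\psi\big[\bra{\psi}X^2\ket{\psi}-\bra{\psi}X\ket{\psi}^2\big]
 =(d+1)\sigma-\sigma=d\sigma .
\]
By \Eq{Xdef}, $\sigma=-\sum_\psi\langle\eta_\psi|\epsilon_\psi\rangle$. The
Cauchy--Schwarz inequality gives
$\sigma^2\le d\sigma\sum_\psi\|\epsilon_\psi\|^2$, which proves \Eq{ineq}. The
last statement follows because a flat spectrum of rank $r$ has $s_\psi=1/r$.

\medskip
Equation (\ref{sumrule}) allows at most $a+1$ product bases and at most $d-a$
totally entangled ones. Taken alone, it would also allow product states and
totally entangled states to be mixed in the same bases. Theorem I excludes this
when the purity rule holds.

\medskip
\noindent{\bf Theorem II:} For any full complement and any subsystem $A$ of
dimension $a$, the following are equivalent:
(i) $A$ obeys the purity rule;
(ii) there are $a+1$ product bases;
(iii) there are $d-a$ totally entangled bases;
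(iv) there are $a+1$ bases aligned with $A$.
When these hold, the aligned bases induce a full complement of MUBs on $\bC^a$.

\noindent{\bf Proof:} If (i) holds, all Schmidt spectra are flat. By Theorem I,
each basis is then either a product basis or totally entangled, and
\Eq{sumrule} gives (ii) and (iii). Conversely, since $0\le P_\psi\le1$,
\Eq{sumrule} shows that each of (ii) and (iii) implies the other, and hence
(i). Clearly (iv) implies (ii).

It remains to deduce (iv) from (ii). We first recall a lemma of
Ref.~\cite{MPW}, with its proof. Let $v\otimes w$ be a unit product vector
unbiased to a product basis $\{v_i\otimes w_i\}$, and put
$x_i=\sqrt a\,|\langle v|v_i\rangle|$ and $y_i=\sqrt m\,|\langle w|w_i\rangle|$.
Then $x_iy_i=1$ and $\sum x_i^2=\sum y_i^2=d$. Hence $\sum(x_i-y_i)^2=0$, so
that $|\langle v|v_i\rangle|^2=1/a$ for all $i$.

For each product basis $b$, let $L_b$ be the span of its reduced states. These
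sum to $mI$, so $L_b$ contains $I$, and we can select $a$ linearly independent
vectors $v_1,\dots,v_a$ among the first factors. Their projectors are linearly
independent, so the traceless part of $L_b$ has dimension at least $a-1$. By
the lemma, the traceless parts for the $a+1$ product bases are mutually
orthogonal. They lie in a space of dimension $a^2-1$, and therefore
$\dim L_b=a$. In particular $I=\sum_{i=1}^a c_i\ket{v_i}\bra{v_i}$. Applying
this to $v_j$ gives $c_i\langle v_i|v_j\rangle=\delta_{ij}$, so the $v_i$ are
orthonormal. Every reduced state of basis $b$ is a rank-one projector that is
diagonal in the $v_i$, and so is one of the $\ket{v_i}\bra{v_i}$. Thus $b$ is
aligned with $A$. The lemma also shows that the $a+1$ resulting bases of
$\bC^a$ are mutually unbiased.

\medskip
Taking $A$ to be each qupit in turn, we obtain the count of
Ref.~\cite{Lawrence} with no reference to Pauli operators.

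\noindent{\bf Corollary:} If each of $N$ qupits obeys the purity rule in a full
complement, then each is pure throughout $p+1$ bases and totally entangled
throughout the other $p^N-p$.

\medskip
To exclude the purity rule we must control all factorizations at once. We do
this with three bases only. Fix three MUBs, labeled $0,1,2$. Let $\CS$ be an
algebra of operators that contains $I$ and is closed under adjoints, and put
$\CC_j=\CS\cap\CD_j$. We call $\CS$ {\it adapted} to the triple if
\be
 \CS=\Span\,\CC_i\CC_j \qquad\hbox{for all } i\ne j .
\label{adapted}
\ee
By \Eq{tensor}, each $\CC_j$ then has dimension $\sqrt{\dim\CS}$. If the three
bases are aligned with $A$, then $\CA$ is adapted, because both sides of
\Eq{adapted} have dimension $a^2$. Let $E_j$ be the orthogonal projection of
$\CD_j$ onto $\CC_j$.

\medskip
\noindent{\bf Lemma 1:} If $\CS$ is adapted, then for $X\in\CD_0$, $Y\in\CD_1$
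and $R\in\CD_2$,
\be
 \tau\big(E_0(X)\,YR\big)=\tau\big(XE_1(Y)\,R\big)=\tau\big(XYE_2(R)\big).
\label{move}
\ee
If $\CS'$ is also adapted, then so is $\CS\cap\CS'$, and $E_0$ commutes with
$E_0'$.

\noindent{\bf Proof:} By \Eq{tensor}, the orthogonal projection of $YR$ onto
$\CS$ is $E_1(Y)E_2(R)$. Since $E_0(X)^\dagger\in\CS$, the first member of
\Eq{move} equals $\tau(E_0(X)E_1(Y)E_2(R))$. By cyclicity of the trace, so do
the other two. Next, under the identification (\ref{tensor}),
\[
 \CS\cap\CS'=(\CC_i\otimes\CC_j)\cap(\CC_i'\otimes\CC_j')
 =(\CC_i\cap\CC_i')\otimes(\CC_j\cap\CC_j'),
\]
so the intersection is adapted. Finally, by \Eq{move},
\[
 \tau\big(E_0E_0'(X)\,YR\big)=\tau\big(XE_1(Y)E_2'(R)\big)
 =\tau\big(E_0'E_0(X)\,YR\big),
\]
and the products $YR$ span all operators. (This last step is the classical
argument that the centroid of an algebra is commutative \cite{Jacobson}.)

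\medskip
\noindent{\bf Theorem III:} Let $p$ be odd, and take three MUBs in dimension
$p^N$, each of which is either $B_\infty$ or a basis $B_\phi$ with $\phi$ even.
Then every adapted algebra satisfies $Z_t\CS Z_t^\dagger=\CS$ for all $t$. In
particular, this holds for the algebra of any subsystem with which the three
bases are aligned.

\noindent{\bf Proof:} Call a space of operators {\it invariant} if conjugation
by every $Z_t$ preserves it. By \Eq{ZT}, an invariant subspace of the diagonal
algebra of $B_\phi$ is spanned by some of the $T_h$. The group $G$ generated by
$J$ and the $Z_t$ preserves each $\CD_j$, so it permutes the adapted algebras.
It also permutes the invariant spaces, since $JZ_tJ=Z_{-t}$.

Suppose that $\CS$ is adapted but not invariant, and has the smallest dimension
among such algebras. The triple cannot contain $B_\infty$. If it did, $\CS$ and
$Z_t\CS Z_t^\dagger$ would share $\CC_\infty$. Their intersection, being
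adapted, would then have the same dimension as $\CS$, and $\CS$ would be
invariant.

{\it Step 1: Distinct conjugates overlap only in a common core.}
Let $\CK=\bigcap_tZ_t\CS Z_t^\dagger$. This is an adapted algebra, and it is
the largest invariant subspace of $\CS$. It is generated by operators $T_h$ of
the three bases, so by \Eq{JT} it is preserved by $J$. Hence $\CK$ is also the
largest invariant subspace of every $G$-conjugate of $\CS$. Two distinct
conjugates meet in an adapted algebra of smaller dimension. By minimality this
intersection is invariant, and so it equals $\CK$.

Let $\CW_j$ be the orthogonal complement of $\CK\cap\CD_j$ in $\CC_j$. It is
nonzero, closed under adjoints, and orthogonal to $I$. Since the projections in
Lemma 1 commute, {\it the spaces $\CW_0$ belonging to distinct conjugates of
$\CS$ are mutually orthogonal}.

{\it Step 2: The coefficients have constant modulus.}
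From now on $T_h$ refers to basis 0. Let $\Gamma$ be the subspace of those
$t\in V$ for which $Z_t$ preserves $\CS$, and put $H=\Gamma^\perp$. Then
$H\ne0$, and the $Z_t$ produce exactly $|H|$ distinct conjugates of $\CS$. The
joint eigenspaces of $\Gamma$ in $\CD_0$ are
\[
 \CM_v=\Span\{T_h:h\in v+H\},
\]
one for each coset of $H$. Thus $\CW_0$ is the direct sum of the spaces
$\CW_0\cap\CM_v$. Each of these has $|H|$ mutually orthogonal conjugates inside
$\CM_v$, which has dimension $|H|$. So $\CW_0\cap\CM_v$ is either zero or
spanned by a single operator
\be
 U=\sum_{h\in v+H}u_hT_h ,
\label{Udef}
\ee
whose conjugates span $\CM_v$. Their orthogonality says that
$\sum_h|u_h|^2\om^{t\cdot h}=0$ for all $t\notin H^\perp$. Therefore $|u_h|$ is
constant on $v+H$. Since $U$ is orthogonal to $T_0=I$, it follows that
$\CW_0\cap\CM_0=0$.

{\it Step 3: The coefficients may be taken to be $\pm1$.}
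Choose one such $U$. By \Eq{JT},
\be
 JU^\dagger J=\sum_{h\in v+H}\bar u_hT_h .
\label{Ubar}
\ee
This operator belongs to the space $\CW_0$ of the conjugate $J\CS J$. It also
lies in $\CM_v$, so it is not orthogonal to all the $Z_tUZ_t^\dagger$. By Step
1, $J\CS J=Z_t\CS Z_t^\dagger$ for some $t$. As $p$ is odd, we may replace
$\CS$ by $Z_{t/2}\CS Z_{t/2}^\dagger$. This leaves $\CK$ and $H$ unchanged, and
gives $J\CS J=\CS$. After the replacement, every operator (\ref{Udef}) is
proportional to its image (\ref{Ubar}). We can therefore rescale each of them
so that $u_h=\pm1$ for all $h\in v+H$.

{\it Step 4: The contradiction.} For any of these operators,
\[
 U^\dagger U=\sum_{r\in H}\Big(\sum_{h\in v+H}u_hu_{h+r}\Big)T_r .
\]
Each coefficient is a sum of an odd number of signs, and so is not zero. Now
$U^\dagger U$ lies in $\CC_0\cap\CM_0$, which is contained in $\CK$ because
$\CW_0\cap\CM_0=0$. Since $\CK$ is invariant, $T_r\in\CK$ for all $r\in H$.

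Fix $r\in H$ with $r\ne0$. Multiplication by the unitary $T_r$ preserves
$\CC_0$, $\CK\cap\CD_0$ and $\CM_v$, so $T_rU=cU$. The number $c$ is real
because the $u_h$ are real, and $c^p=1$. Thus $c=1$, and $T_rX=X$ for every
$X\in\CW_0$.

Take a nonzero $R\in\CW_2$. Subtracting \Eq{move} for $\CK$ from the same
equation for $\CS$, we find that $\tau(XYR^\dagger)=0$ whenever $X\in\CD_0$ is
orthogonal to $\CW_0$ and $Y\in\CD_1$. By \Eq{tensor}, $R$ lies in
$\Span\,\CW_0\CD_1$, and hence $T_rR=R$. But bases 0 and 2 are unbiased, so
\[
 \tau(RR^\dagger)=\tau(T_rRR^\dagger)=\tau(T_r)\,\tau(RR^\dagger)=0 .
\]
This contradicts $R\ne0$ and completes the proof.

\section{Entanglement Patterns in Coulter--Matthews Complements}

Theorem III reduces a question about all factorizations to a question about
subspaces of $V$. For the Coulter--Matthews functions we can answer it
completely.

\medskip
\noindent{\bf Theorem IV:} Let $N\ge4$, let $k$ satisfy \Eq{krange}, and
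consider the corresponding Coulter--Matthews complement in dimension $d=3^N$.
For every factorization $\bC^d\cong\bC^a\otimes\bC^m$ with $a,m\ge2$:
(i) at most two bases are aligned with $A$;
(ii) $A$ violates the purity rule, and some state of the complement is neither
a product state nor maximally entangled.

\medskip
The bound in (i) is attained for every $a=3,9,\dots,3^{N-1}$, because
$B_\infty$ and the Fourier basis ($\alpha=0$) are tensor products of one-qutrit
bases in the standard factorization.

\noindent{\bf Proof:} By Theorem II the purity rule requires $a+1\ge4$ aligned
bases. So (ii) follows from (i), applied to $A$ and to the smaller of the two
factors.

To prove (i), we need one property of the functions (\ref{CMf}). For $x\in\bF$
write $x_j=x^{3^j}$, with $j$ taken modulo $N$. The maps $x\mapsto x_j$ are
additive. Every function $\bF\to\bF$ is given by a unique polynomial in $x$ of
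degree less than $3^N$. Expanding the exponents in base 3, we obtain a unique
{\it reduced} polynomial in $x_0,\dots,x_{N-1}$, of degree at most two in each
variable. Since $(3^k+1)/2=2+3+\dots+3^{k-1}$,
\be
 F_\alpha(x)=\sum_{j=0}^{N-1}\alpha_j\,x_j^2\,x_{j+1}\cdots x_{j+k-1}.
\label{poly}
\ee
Translation of $x$ keeps this polynomial reduced, and only the term $j=0$ can
produce a factor $x_0^2$. The part of $F_\alpha(x+h)$ containing that factor is
thus
\be
 \alpha\,x_0^2\,(x_1+h_1)(x_2+h_2)\cdots(x_{k-1}+h_{k-1}).
\label{marked}
\ee

Suppose now that three bases are aligned with $A$. Label them so that bases 1
and 2 differ from $B_\infty$, and have phase functions $\phi_1,\phi_2$ and
shift operators $T^{(1)}_h,T^{(2)}_h$. By Theorem III, $\CA$ is invariant. For
each of the three bases other than $B_\infty$ we therefore have
\[
 \CA\cap\CD_j=\Span\{T^{(j)}_h:h\in H_j\},
\]
where $H_j$ is a $\bZ_3$-subspace of $\bF$ with $a$ elements. The products
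$T^{(1)}_hT^{(2)}_{h'}$, with $h\in H_1$ and $h'\in H_2$, form an orthonormal
basis of $\CA$. Such a product sends each $\ket{x}$ to a multiple of
$\ket{x+h+h'}$. We distinguish two cases according to $H=H_1\cap H_2$.

\head{no common shifts}

Suppose that $H=0$. Then $\CA$ contains, up to scale, at most one operator that
shifts $x$ by a given amount. In particular, its only elements diagonal in
$B_\infty$ are scalars, so basis 0 is not $B_\infty$ either. Take $g\in H_0$
with $g\ne0$. We must have
\[
 T^{(0)}_g\propto T^{(1)}_hT^{(2)}_{h'},\qquad g=h+h',
\]
and $h\ne0$ because $\CD_0\cap\CD_2$ contains only scalars. Write
$\phi_0-\phi_1=F_\beta$ and $\phi_1-\phi_2=F_\gamma$, with $\beta,\gamma\ne0$.
Acting on $\ket{x}$, we find that
\[
 F_\beta(x+g)+F_\gamma(x+h')-F_{\beta+\gamma}(x)
\]
is constant. By \Eq{marked}, the coefficients of $x_0^2x_2\cdots x_{k-1}$ and
of $x_0^2x_3\cdots x_{k-1}$ give
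\[
 \beta g^3+\gamma h'^{\,3}=0,\qquad \beta g^{12}+\gamma h'^{\,12}=0 .
\]
(For $k=3$ the second monomial is just $x_0^2$.) Hence
$\beta g^3(g^9-h'^{\,9})=\beta g^3h^9=0$, which is impossible.

\head{common shifts}

Suppose that $H\ne0$. Note that $H\ne\bF$, since $|H|\le a<d$. Put
$F=\phi_2-\phi_1=F_\alpha$, with $\alpha\ne0$. The algebra $\CA\cap\CD_\infty$
has as a basis the $|H|$ operators $T^{(1)}_{-h}T^{(2)}_h$, $h\in H$, which
multiply $\ket{x}$ by $\om^{\Delta_hF(x)}$. Like any algebra of functions
containing the constants, it consists of all functions that are constant on the
blocks of a partition. There are $|H|$ blocks, and they are the joint level
sets of the functions $\Delta_hF$, $h\in H$.

Conjugation by a shift operator in $\CA$ preserves this algebra, so
translations by $H_1+H_2$ permute the blocks. They do so transitively. For the
projector onto the union of an orbit belongs to $\CA$ and commutes with its
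generators, and the center of the matrix algebra $\CA$ contains only scalars.
Because the group of translations is abelian, a translation that fixes one
block then fixes them all.

If a nonzero $r\in H$ fixed all blocks, we would have $\Delta_r\Delta_rF=0$.
But by \Eq{marked}, the coefficient of $x_0^2x_3\cdots x_{k-1}$ in
$\Delta_r\Delta_rF$ is $2\alpha r^{12}\ne0$. So $H$ acts freely on the $|H|$
blocks, and hence transitively. The block $\Lambda$ containing $0$ therefore
has exactly one point in each coset of $H$. By definition, it is the set of
those $y$ for which
\be
 F(y+h)=F(y)+F(h)\qquad\hbox{for all } h\in H ,
\label{split}
\ee
and $\Lambda=-\Lambda$ because $F$ is even.

Let us say that a subspace $H$ {\it splits} $F$ if it has a set of coset
representatives $\Lambda=-\Lambda$ whose elements all satisfy \Eq{split}. The
following lemma, proved in the Appendix, rules out the present case and
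completes the proof of Theorem IV.

\medskip
\noindent{\bf Lemma 2:} For $\alpha\ne0$, no subspace other than $0$ and $\bF$
splits $F_\alpha$.

\head{comparison with Pauli complements}

For odd $p$, any three mutually unbiased Pauli eigenbases can be aligned with
all $N$ qupits at once. A Clifford transformation takes two of them to the
standard and Fourier bases. The third then has the form (\ref{bases}) with
$\phi$ a quadratic form \cite{Kantor12}. A linear change of the variable $x$
preserves the first two bases and diagonalizes $\phi$, after which all three
are tensor products of one-qupit bases. Theorem IV therefore has the following
consequence.

\noindent{\bf Corollary:} No unitary transformation takes three bases of a
Coulter--Matthews complement to Pauli eigenbases.

\medskip
The smallest example has $d=81$ and phase functions $\mathrm{tr}(\alpha x^{14})$.
Table I compares it with the four-qutrit complements of Ref.~\cite{Lawrence}.
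The bounds on product and totally entangled bases follow from Theorems II and
IV. For the last line, a basis containing a partially entangled state has
$0<\bar P_b<1$, and there must be a second basis with this property because the
sum in \Eq{sumrule} is an integer.

\begin{table}[ht]
\begin{tabular}{l@{\qquad}c@{\qquad}c}
\hline\hline
 & Pauli complement, & Coulter--Matthews complement,\\
 & any of its four qutrits & any qutrit in any factorization\\
\hline
aligned & 4 & at most 2\\
product (aligned or not) & 4 & at most 3\\
totally entangled & 78 & at most 77\\
neither of the last two & 0 & at least 2\\
\hline\hline
\end{tabular}
\caption{Numbers of bases of each kind, with respect to a single qutrit, among
the 82 MUBs in dimension 81.}
\end{table}

\section{Conclusions and Open Questions}

We have separated the entanglement rules of Ref.~\cite{Lawrence} into a part
that holds for all full complements and a part that does not. Whenever a
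subsystem of dimension $a$ is pure or totally entangled in each state, its
product states fill $a+1$ whole bases, and these induce a full complement on
the subsystem. Neither Pauli operators nor prime power dimensions are needed
for this conclusion.

The purity rule itself is not general. In every dimension $3^N$ with $N\ge4$
there is a full complement in which every subsystem of every factorization
violates it. This answers the closing question of Ref.~\cite{Lawrence}. The
rule would require at least four aligned bases, and these complements have at
most two.

Several questions remain. Theorem III holds for all odd $p$, but our examples
have $p=3$. An example for another prime would have to be a non-Pauli
complement, and we know of none. We do not know whether 81 is the smallest
dimension in which the rule can fail for all factorizations, or whether a
complement in which all $N$ qupits obey it must be of Pauli type. Finally,
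Theorem IV(i) concerns aligned bases. For arbitrary product bases in a
Coulter--Matthews complement, Theorems II and IV give only the bound
$\min(a,m)$, and we have not determined whether it can be lowered to two.

\bigskip
\centerline{{\bf APPENDIX}}

We prove Lemma 2. Let $F=F_\alpha$ with $\alpha\ne0$, and write
$\hat x=(x_0,\dots,x_{N-1})\in\bF^N$. By \Eq{poly}, $F(x)=\Theta(\hat x)$,
where
\[
 \Theta(\xi)=\sum_{j=0}^{N-1}\alpha_j\,\xi_j^2\,\xi_{j+1}\cdots\xi_{j+k-1}
\]
is homogeneous of degree $k+1$. For $v\in\bF^N$, let $\partial_v$ denote the
formal derivative in the direction $v$. An $s$-fold difference
$\Delta_h\Delta_{h'}\cdots F$ has a reduced polynomial of degree at most
$k+1-s$, whose part of that degree is
$\partial_{\hat h}\partial_{\hat h'}\cdots\Theta$.

We use two published facts. The first is that a bent function
$\bZ_3^n\to\bZ_3$ has degree at most $n+1$ \cite{Hou}. The second is Moore's
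criterion \cite{LN}: $n$ elements of $\bF$ are independent over $\bZ_3$ exactly
when the $n\times n$ matrix of their $3^j$-th powers, $0\le j<n$, is
nonsingular. For an $n$-dimensional subspace $H$, let $\hat H$ be the
$\bF$-span of the vectors $\hat h$, $h\in H$. By the criterion, $\hat H$ has
dimension $n$, and any $n$ cyclically consecutive variables $\xi_j$ are
coordinates on it. We also use the elementary identity
\be
 \frac{\partial}{\partial z_i}\,
 \frac{\partial^{\,n}}{\partial z_1\cdots\partial z_n}
 \Big(z_1\cdots z_n\sum_{l=1}^n c_lz_l\Big)=2c_i .
\label{twoc}
\ee

Suppose that a subspace $H$ of dimension $n$, with $0<n<N$, splits $F$, and let
$\Lambda$ be its set of representatives. Since $\Lambda=-\Lambda$, the
representative of $H$ itself is $0$.

\head{the subspace must be large}

We show that $n\ge k$. By \Eq{split}, any difference of $F$ along $H$ takes the
same value at $y+h$ as at $h$, for $y\in\Lambda$ and $h\in H$. For nonzero
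$r\in H$ this gives
\[
 0=\sum_{x\in\bF}\om^{\Delta_rF(x)}=|\Lambda|\sum_{h\in H}\om^{\Delta_rF(h)} ,
\]
so the restriction of $F$ to $H$ is bent. It is also an even function, so its
reduced polynomial in coordinates on $H$ has only terms of even degree. Its
degree is therefore at most $s$, where $s$ is the even member of $\{n,n+1\}$.
All $s$-fold differences of $F$ along $H$ are then constant on $H$, and hence
on $\bF$.

Assume that $n\le k-1$. As $k$ is odd, $s\le k-1$. The parts of degree
$k+1-s>0$ of these differences must vanish, so by multilinearity
$\partial_{v_1}\cdots\partial_{v_s}\Theta=0$ for all vectors
$v_1,\dots,v_s\in\hat H$. The coefficient of
$\xi_0^2\xi_{s+1}\cdots\xi_{k-1}$ gives
\be
 \partial_{v_1}\cdots\partial_{v_s}(\xi_1\cdots\xi_s)=0 .
\label{small}
\ee
Let $v_1,\dots,v_n$ be the basis of $\hat H$ dual to $\xi_1,\dots,\xi_n$. If
$s=n$, the left side of \Eq{small} equals 1. If $s=n+1$, then on $\hat H$ we
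have $\xi_{n+1}=\sum_{l=1}^nc_l\xi_l$ with some $c_i\ne0$. The choice
$v_{n+1}=v_i$ makes the left side $2c_i$, by \Eq{twoc}. Both cases contradict
\Eq{small}, so $n\ge k$.

\head{a linear condition on the representatives}

Apply to $F$ any $k-1$ centered differences along $H$, each of the form
$F(x)\mapsto F(x+h)-F(x-h)$. Every centered difference exchanges even and odd
functions, and $k-1$ is even. The result is thus an even function of degree at
most two, that is, a quadratic form $Q$ plus a constant. By \Eq{split},
\[
 Q(y+h)=Q(h),\qquad y\in\Lambda,\quad h\in H .
\]
Let $B(x,x')=Q(x+x')-Q(x)-Q(x')$ be the associated bilinear form. Setting $h=0$
gives $Q(y)=0$, and then $B(y,h)=0$ for all $y\in\Lambda$ and $h\in H$.

Given $y,y'\in\Lambda$, write $y+y'=y''+r$ with $y''\in\Lambda$ and $r\in H$.
Then $2Q(r)=B(r,r)=B(y+y'-y'',r)=0$, and so $B(y,y')=Q(y''+r)=Q(r)=0$. Since
$\Lambda+H=\bF$, it follows that $B(y,x)=0$ for every $y\in\Lambda$ and every
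$x\in\bF$.

The polynomial representing $Q$ is $2^{k-1}$ times the corresponding
$(k-1)$-fold derivative of $\Theta$, and one more derivative $\partial_{\hat y}$
gives the polynomial representing $B(y,\cdot)$. If $L$ denotes the
$\bZ_3$-span of $\Lambda$, we conclude by multilinearity that
\be
 \partial_u\partial_{v_1}\cdots\partial_{v_{k-1}}\Theta=0
 \qquad\hbox{for all } u\in\hat L,\quad v_1,\dots,v_{k-1}\in\hat H .
\label{radical}
\ee

\head{the representatives span at most two dimensions}

Every term of $\Theta$ that contains $\xi_0$, apart from the term $j=0$, also
contains $\xi_{-1}$. Thus
\[
 \partial\Theta/\partial\xi_0=2\alpha\,\xi_0\xi_1\cdots\xi_{k-1}+\xi_{-1}\Omega,
\]
with $\Omega$ homogeneous of degree $k-1$. If $\xi_{-1}$ vanishes on $u$ and on
all the $v_i$, the $k$ derivatives in \Eq{radical} annihilate
$\xi_{-1}\Omega$. For such vectors we therefore have
\be
 \partial_u\partial_{v_1}\cdots\partial_{v_{k-1}}(\xi_0\xi_1\cdots\xi_{k-1})=0 .
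\label{perm}
\ee
Assume that $\dim L\ge3$. Then there is a $u\in\hat L$ with coordinates
$\xi_{-1}=0$ and $\xi_0=\xi_1=1$.

If $n\ge k+1$, the coordinates $\xi_{-1},\dots,\xi_{k-1}$ can be prescribed
freely on $\hat H$. For $1\le i\le k-1$, take $v_i$ with $\xi_i=1$ and the rest
of these coordinates zero. The left side of \Eq{perm} is then 1, a
contradiction.

If $n=k$, let $w_{-1},\dots,w_{k-2}$ be the basis of $\hat H$ dual to
$\xi_{-1},\dots,\xi_{k-2}$, and write $\xi_{k-1}=\sum_{l=-1}^{k-2}c_l\xi_l$ on
$\hat H$. Some $c_i$ with $i\ge0$ is nonzero. Otherwise $h_{k-1}=c_{-1}h_{-1}$
for all $h\in H$, and the ratio $z$ of any two nonzero elements of $H$ would
satisfy $z^{3^k}=z$. Since $\gcd(k,N)=1$, this would give $z\in\bZ_3$ and
$n=1$.

Fix such an $i$, and choose $j\in\{0,1\}$ with $j\ne i$; note that $j\le k-2$.
For $v_1,\dots,v_{k-1}$ take the $k-2$ vectors $w_l$ with $0\le l\le k-2$ and
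$l\ne j$, together with a second copy of $w_i$. Both $\xi_{-1}$ and $\xi_j$
vanish on all these vectors, so in \Eq{perm} the derivative $\partial_u$ must
act on $\xi_j$. By \Eq{twoc}, the remaining derivatives give $2c_i\ne0$. This
is again a contradiction.

We have shown that $\dim L\le2$. Since $|\Lambda|=3^{N-n}\ge3$, either
$\Lambda=\{0,y,-y\}$, or $\Lambda$ has nine elements and equals $L$. In both
cases $\Lambda$ is a subspace, of dimension one or two, and $H$ is a set of
representatives for its cosets. As \Eq{split} is symmetric in $y$ and $h$, the
subspace $\Lambda$ also splits $F$. But we showed above that a proper nonzero
splitting subspace has dimension at least $k\ge3$. This contradiction proves
Lemma 2.

\end{document}
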